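\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\xxx}{\mathbf{x}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
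\newcommand{\nn}{\mathsf{n}}
\newcommand{\gl}{\mathrm{GL}}
\newcommand{\HL}{\mathrm{HL}}
\newcommand{\bal}{\mathrm{bal}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Exp}{\mathrm{Exp}_q}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\grFrob}{\mathrm{grFrob}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\title[The algebras $R_{n,a,b}$ below the line $a+b=n$]{The algebras $R_{n,a,b}$ below the line $a+b=n$,\\ Hall--Littlewood functions, and the Theta conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhu introduced a family of graded $\mathfrak{S}_n$-algebras $R_{n,a,b}$ and computed their graded Frobenius characteristics for $a+b\ge n$. We prove a manifestly Schur positive formula, in terms of skewed Hall--Littlewood functions, for $|a+b-n|\le2$. This settles the two further cases $a+b=n-1$ and $a+b=n-2$. The bound $n-2$ is sharp: for each $d\ge3$ the formula fails for infinitely many triples with $a+b=n-d$. The same method gives, for all $k,\ell\ge0$ and $m\ge1$, a graded algebra with Frobenius characteristic $\mathrm{rev}_q(\omega((\Theta_{e_k}\Theta_{e_\ell}\nabla e_m)|_{t=0}))$. This extends Zhu's result for $m=1$ and proves a Schur positivity conjecture of Liao and Zhu. The characteristic of $R_{n,a,b}$ for $a+b\le n-3$ and $a,b\ge3$ remains undetermined.
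\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Write $\xxx_n=(x_1,\dots,x_n)$. For $I\subseteq[n]$, let $e_b(I)$ be the $b$-th elementary symmetric polynomial in the variables indexed by $I$. We study the following graded algebras, on which $\symm_n$ acts by permuting the variables.

\begin{definition}[\cite{Zhu}]
For $n,a,b>0$, let
\[
R_{n,a,b}\coloneqq\QQ[\xxx_n]/\langle x_i^a,\ e_b([n]\setminus\{i\}):i\in[n]\rangle,
\qquad \F_{n,a,b}\coloneqq\grFrob(R_{n,a,b};q).
\]
\end{definition}

We assume $b<n$, since otherwise the second family of generators vanishes. Zhu \cite[Theorem~5.11]{Zhu} determined $\F_{n,a,b}$ for $a+b\ge n$. For $0\le a+b-n\le2$ the answer is a sum of fundamental quasisymmetric functions over affine permutations \cite[Theorem~1.4]{Zhu}:
\begin{equation}\label{eq:zhu}
\F_{n,a,b}=\sum_{\substack{f\in\widetilde S_n^0\\ i-a<f(i)<i+b\text{ for all }i}}q^{\ell(f)}F_{\mathrm{DES}(f|_{[n]}),n}.
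\end{equation}
This identity ties $R_{n,a,b}$ to positroids, Eulerian quasisymmetric functions, and Theta operators. We know of no earlier formula for $a+b<n$, and \eqref{eq:zhu} does not extend there. For $(n,a,b)=(6,2,3)$, the permutation $[3,1,2,6,4,5]$ contributes a term of degree $4$, whereas Theorem~\ref{thm:main} below gives $\Hilb(R_{6,2,3};q)=1+6q+15q^2+14q^3$.

\subsection{Main results about the Frobenius characteristic}
For $N\in\ZZ$, let $\bal_r(N)\in\ZZ^r$ be the weakly decreasing vector with sum $N$ whose entries differ by at most $1$. Let $\HL_\mu=\sum_{P}q^{\mathrm{cocharge}(P)}s_{\mathrm{shape}(P)}$ be the modified Hall--Littlewood function, where $P$ ranges over semistandard tableaux of content $\mu$.

\begin{definition}\label{def:C}
For $n,r\ge1$ and $i,j\ge0$, let
\[
\C_{n,r}^{i,j}\coloneqq q^{-\binom{r-1}{2}(i+j)}\,s_{(i^{r-1})}^\perp\,s_{(j^{r-1})}^\perp\,\HL_{\bal_r(n+(r-1)(i+j))}.
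\]
\end{definition}

These functions are Schur positive by the Littlewood--Richardson rule. For $j=0$ and $i\le n$, they are the characteristics of certain $\Delta$-Springer modules \cite{Griffin}, by the skewing formula of Gillespie and Griffin \cite{GG}.

\begin{theorem}\label{thm:main}
Let $n,a,b>0$ satisfy $b<n$ and $|a+b-n|\le2$. Then
\begin{equation}\label{eq:main}
\F_{n,a,b}=\sum_{r=1}^{\min(a,b)}q^{(a-r)(b-r)}\,\C_{n,r}^{a-r,\,b-r}.
\end{equation}
\end{theorem}

Together with \cite[Theorem~5.11]{Zhu}, this determines $\F_{n,a,b}$ for all $a+b\ge n-2$. In the range of \eqref{eq:zhu}, it supplies a Schur expansion of the sum over affine permutations. Setting $q=1$ and using Corollary~\ref{cor:coinv} gives the following.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:main},
\[
\Frob(R_{n,a,b})=\sum_{r=1}^{\min(a,b)}\ \sum_{\substack{\alpha,\beta\in\ZZ_{\ge0}^r\\|\alpha|=a-r,\ |\beta|=b-r}}h_{\bal_r(2r+n-a-b)+\alpha+\beta}.
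\]
In particular, $R_{n,a,b}$ is a permutation representation.
\end{corollary}

One would like \eqref{eq:main} to hold whenever $a+b\le n+2$. This is false.

\begin{theorem}\label{thm:outside}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $d\ge3$, $a\ge d+1$, and $n=a+3+d$. Then \eqref{eq:main} fails for $(n,a,3)$. Moreover $\F_{n,a,3}\ne\F_{n,3,a}$, so no formula symmetric in $a$ and $b$ can replace it.
\item If $\min(a,b)\le2$ and $b<n$, then \eqref{eq:main} holds for all $n\ge a+b-2$.
\end{enumerate}
\end{theorem}

We do not determine $\F_{n,a,b}$ in the remaining range $a+b\le n-3$ with $a,b\ge3$.

\subsection{Main results related to the Theta conjecture}
The functions $\Theta_{e_k}\Theta_{e_\ell}\nabla e_m$ were introduced in \cite{DIV}. At $t=0$ they enumerate segmented Smirnov words \cite{INV}; see \cite{BGLQZ,DIIP} for recent work on the Theta conjecture itself. Quotients of polynomial rings realize this specialization when $k\ell=0$, by Haglund, Rhoades, and Shimozono \cite{HRS}, and when $m=1$, by \cite[Theorem~1.7]{Zhu}. We treat all parameters.

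\begin{definition}\label{def:Rtheta}
Let $k,\ell\ge0$, $m\ge1$, and $n=k+\ell+m$. Let $R^\Theta_{k,\ell,m}$ be the quotient of $\QQ[\xxx_n]\otimes\QQ[\zeta_1,\dots,\zeta_{m-1}]^{\symm_{m-1}}$, where $\deg\zeta_j=1$, by the ideal generated by
\[
h_d(\zeta)\ \ (d>k),\qquad e_d([n])\ \ (d>\ell),\qquad x_i^{k+m},\qquad
x_i\,e_\ell([n]\setminus\{i\})\prod_{j=1}^{m-1}(x_i-\zeta_j)\qquad(i\in[n]).
\]
\end{definition}

For $k=0$ this is the generalized coinvariant algebra of \cite{HRS}, and for $m=1$ it is $R_{n,k+1,\ell+1}$. Let $\rev_q$ reverse the coefficients of a polynomial in $q$.

\begin{theorem}\label{thm:theta}
For $k,\ell\ge0$, $m\ge1$, and $n=k+\ell+m$,
\[
\grFrob(R^\Theta_{k,\ell,m};q)
=\rev_q\bigl(\omega\bigl((\Theta_{e_k}\Theta_{e_\ell}\nabla e_m)|_{t=0}\bigr)\bigr)
=\sum_{s=0}^{\min(k,\ell)}q^{(k-s)(\ell-s)}\qbin{m+s-1}{s}\C_{n,m+s}^{k-s,\,\ell-s}.
\]
\end{theorem}

Liao and Zhu \cite[Theorem~1.5]{LZ} identified the middle expression with a refinement $\Phi^{\mathrm{unb}}_{n,m-1,k}$ of the bicolored Eulerian quasisymmetric functions. They conjectured its Schur positivity \cite[Conjecture~1.9]{LZ} and asked for graded algebra models. Theorem~\ref{thm:theta} proves the conjecture and gives such a model.

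\subsection{Outline}
Section~\ref{sec:background} collects the results we cite, and Section~\ref{sec:coinv} realizes $\C_{n,r}^{i,j}$ as a space of coinvariants. In Section~\ref{sec:filtration} we deform our algebras to rings involving two generic polynomials, and filter these rings by the degree of the greatest common divisor. Section~\ref{sec:closed} identifies the successive quotients and proves Theorem~\ref{thm:main}. The proof uses neither \eqref{eq:zhu} nor the recursions of \cite{Zhu}. Sections~\ref{sec:outside} and~\ref{sec:theta} prove Theorems~\ref{thm:outside} and~\ref{thm:theta}, and Section~\ref{sec:future} states what is left open.

\section{Background}\label{sec:background}

\subsection{Hall--Littlewood functions}
We follow \cite{Mac}, with $\xxx$ as the alphabet for symmetric functions. Put $H[\xxx]=\sum_dh_d[\xxx]$, $(z;q)_d=\prod_{i=0}^{d-1}(1-zq^i)$, and $(q)_d=(q;q)_d$. For $\gamma\in\ZZ^r$ and a Laurent polynomial $\chi$ in $t_1,\dots,t_r$, put $\nn(\gamma)=\sum_i(i-1)\gamma_i$ and
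\[
\wt_\gamma(\chi;q)\coloneqq[t^\gamma]\ \chi\prod_{i<j}\frac{1-t_j/t_i}{1-qt_j/t_i},
\qquad
Q'_\gamma(q)\coloneqq\sum_\nu\wt_\gamma(s_\nu(t_1,\dots,t_r);q)\,s_\nu,
\]
expanding in powers of $t_j/t_i$. Thus $\wt_\gamma(\chi;1)=[t^\gamma]\chi$ and $Q'_\gamma(1)=h_\gamma$. For a partition $\mu$ we have $\HL_\mu=q^{\nn(\mu)}Q'_\mu(q^{-1})$. Jing's operators \cite{Jing} are defined by $\sum_jz^j\HH_jF=H[z\xxx]\,F[\xxx-(1-q)/z]$. They satisfy
\begin{equation}\label{eq:jing}
Q'_\gamma=\HH_{\gamma_1}\cdots\HH_{\gamma_r}1,\qquad
\HH_j\HH_{j+1}=q\HH_{j+1}\HH_j,\qquad
\HH_1^d1=(q)_d\,e_d[\xxx/(1-q)];
\end{equation}
see also \cite[Chapter~III]{Mac}.

\subsection{Garsia--Procesi modules}
For $\mu\vdash N$, the \emph{Tanisaki ideal} $I_\mu\subseteq\QQ[\xxx_N]$ is generated by the $e_d([N]\setminus I)$ with $I\subseteq[N]$ and $d>N-|I|-\sum_{j>|I|}\mu'_j$. By \cite{Tan,GP},
\begin{equation}\label{eq:GP}
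\grFrob(\QQ[\xxx_N]/I_\mu;q)=\HL_\mu.
\end{equation}

\subsection{Theta operators}\label{subsec:theta}
Let $\widetilde H_\mu$ be the modified Macdonald functions. On symmetric functions without constant term,
\[
\Theta_{e_k}=\Pi\,e_k\!\left[\tfrac{\xxx}{(1-q)(1-t)}\right]\Pi^{-1},
\qquad
\Pi\widetilde H_\mu=\prod_{(i,j)\in\mu\setminus\{(1,1)\}}(1-q^{j-1}t^{i-1})\,\widetilde H_\mu.
\]
The $\widetilde H_\mu$ remain a basis at $t=0$, where the eigenvalue of $\Pi$ becomes $(q)_{\mu_1-1}$. Hence $\Theta_{e_k}$ can be specialized at $t=0$. We use two standard identities:
\begin{equation}\label{eq:eigen}
\HH_0\,\omega(\widetilde H_\mu|_{t=0})=q^{\mu_1}\omega(\widetilde H_\mu|_{t=0}),
\qquad \omega((\nabla e_m)|_{t=0})=\HH_1^m1.
\end{equation}
The first is the eigenvalue equation for the operator $D_0$ of \cite{GHT}, conjugated by $\omega$ and evaluated at $t=0$. The second is $(\nabla e_m)|_{t=0}=\widetilde H_{(m)}$.

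\subsection{Technical notation}
Let $P$ be a monic polynomial in $T$ with roots $\rho_i$. We write $p_d(P)$, $h_d(P)$, and $s_\kappa(P)$ for symmetric functions of the $\rho_i$, and set
\[
\tr_P(F)=\sum_iF(\rho_i),\qquad \Res(P,P')=\prod_iP'(\rho_i).
\]
These are polynomials in the coefficients, so they make sense over any ring. We have $\tr_{PP'}=\tr_P+\tr_{P'}$, and $\tr_P(F)=0$ if $P$ divides $F$. If $P$ is \emph{generic}, its nonleading coefficients are indeterminates, and $\QQ[P]$ is the polynomial ring they generate, graded so that the roots have degree $1$. An equality of polynomials in $T$, used as a relation, means equality of all coefficients.

\begin{lemma}\label{lem:exact}
Let $N$ be a graded $\symm_n$-algebra with finite-dimensional components. Let $\eta_1,\eta_2,\dots$ be invariant elements with $\deg\eta_d=d$, generating an ideal $\langle\eta\rangle$. Let $0=L_{-1}\subseteq L_0\subseteq\dots\subseteq L_e=N$ be homogeneous $\symm_n$-stable ideals such that, for each $d$,
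\begin{enumerate}[label=\textup{(\roman*)}]
\item $L_d/L_{d-1}$ is zero or has $\eta_1,\dots,\eta_d$ as a regular sequence, and
\item $\langle\eta\rangle L_d=\langle\eta_1,\dots,\eta_d\rangle L_d$.
\end{enumerate}
Then $\grFrob(N/\langle\eta\rangle;q)=\sum_d(q)_d\,\grFrob(L_d/L_{d-1};q)$.
\end{lemma}
\begin{proof}
By (i), the sequence $0\to L_{d-1}\to L_d\to L_d/L_{d-1}\to0$ stays exact modulo $\eta_1,\dots,\eta_d$, and the characteristic of its last term is multiplied by $(q)_d$. By (ii), its first two terms become $L_{d-1}/\langle\eta\rangle L_{d-1}$ and $L_d/\langle\eta\rangle L_d$. Sum over $d$.
\end{proof}

\section{A coinvariant model for $\C_{n,r}^{i,j}$}\label{sec:coinv}

Let $U=\QQ[T]/\langle T^r\rangle$, and identify $\gl(U)$ with $\gl_r$ using the basis $1,T,\dots,T^{r-1}$. Multiplication by $T,\dots,T^{r-1}$ spans an abelian Lie subalgebra $\aaa\subseteq\mathfrak{gl}_r$. Let $E$ be a finite-dimensional rational $\gl_r$-module with character $\chi_E$, and place its weight space $E_\gamma$ in degree $\nn(\gamma)$. We say that $E$ has \emph{level} $N$ if all its weights have sum $N$. Part (a) of the next lemma goes back to Kostant \cite{Kos} and Brylinski \cite{Bry}.

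\begin{lemma}\label{lem:coinv}
Let $E$ have level $N$, and let $\mu=\bal_r(N)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Hilb(E/\aaa E;q)=q^{\nn(\mu)}\wt_\mu(\chi_E;q^{-1})$. In particular, $\dim E/\aaa E=\dim E_\mu$.
\item If $r\ge2$ and $N=2r+2$, then $\dim E/(\aaa E+\sum_{\gamma_1\le3}E_\gamma)=\dim E_{(4,2^{r-1})}$.
\item If $r\ge2$ and $N=2r-2$, then $\dim E/(\aaa E+\sum_{\gamma_r\ge1}E_\gamma)=\dim E_{(0,2^{r-1})}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each statement is additive in $E$. Tensoring with $\det^p$ adds $(p^r)$ to all weights and does not change the action of $\aaa$. So for (a) and (b) it suffices to treat irreducible polynomial modules, with the weights shifted accordingly. By Schur--Weyl duality, these are the multiplicity spaces of Specht modules in $U^{\otimes N}=\QQ[\xxx_N]/\langle x_i^r\rangle$, where $T^d$ acts as $p_d(\xxx_N)$.

(a) By \eqref{eq:GP}, it suffices to prove $I_\mu=\langle x_1^r,\dots,x_N^r,p_1,\dots,p_{r-1}\rangle$. Both ideals contain all homogeneous symmetric polynomials of positive degree. Modulo these, $e_d([N]\setminus I)=\pm h_d(x_i:i\in I)$. If $r|I|>N$, the generators of $I_\mu$ attached to $I$ are zero. Otherwise they are those with $d>(r-1)|I|$, and then $h_d(x_i:i\in I)\in\langle x_1^r,\dots,x_N^r\rangle$. Conversely, $x_i^r\equiv\pm e_r([N]\setminus\{i\})\in I_\mu$.

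(b) After the shift, $N=(p+2)r+2$. The weight spaces with $\gamma_1\le p+3$ span the ideal generated by the monomials $\prod_{i\notin I}x_i$ with $|I|=p+3$. Put $\lambda=(p+4,(p+2)^{r-1})$. The nonzero generators of $I_\lambda$ are those of $I_\mu$ together with exactly these monomials. By \eqref{eq:GP}, the quotient has ungraded characteristic $h_\lambda$, as required.

(c) Let $J$ be the antidiagonal permutation matrix. Twist $E$ by $g\mapsto J(g^\top)^{-1}J$, which preserves $\aaa$, and tensor with $\det^4$. This sends a weight $\gamma$ to $(4-\gamma_r,\dots,4-\gamma_1)$. Now apply (b).
\end{proof}

Define the graded $\symm_n$-module
\[
E_{n,r}^{i,j}\coloneqq\bigl(\QQ[\xxx_n,y_1,\dots,y_i,z_1,\dots,z_j]/\langle x_p^r,y_p^r,z_p^r:\text{all }p\rangle\bigr)^{\symm_i\times\symm_j}.
\]
Identify $y_p^d$ and $z_p^d$ with the basis vector of $U^*$ dual to $T^{r-1-d}$. Then $E_{n,r}^{i,j}$ becomes $U^{\otimes n}\otimes\Sym^iU^*\otimes\Sym^jU^*$, with degrees raised by $(r-1)(i+j)$, and $T^d\in\aaa$ acts as $p_d(x)-p_d(y)-p_d(z)$.

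\begin{corollary}\label{cor:coinv}
Let $E=E_{n,r}^{i,j}$ and $\lambda=\bal_r(n-i-j)$. Then
\[
\grFrob(E/\aaa E;q)=\C_{n,r}^{i,j}
=q^{(r-1)(i+j)+\nn(\lambda)}\sum_{\substack{\alpha,\beta\in\ZZ_{\ge0}^r\\|\alpha|=i,\ |\beta|=j}}Q'_{\lambda+\alpha+\beta}(q^{-1}).
\]
\end{corollary}
\begin{proof}
The multiplicity space of the Specht module $S^\nu$ in $E$ has character $\chi=s_\nu(t)h_i(t^{-1})h_j(t^{-1})$. Expanding $h_i$ and $h_j$ in monomials gives $\wt_\lambda(\chi;q)=\sum_{\alpha,\beta}\wt_{\lambda+\alpha+\beta}(s_\nu;q)$. With Lemma~\ref{lem:coinv}(a), this shows that the first and third expressions agree.

Put $\mu=\lambda+((i+j)^r)$. Since $s_{(i^{r-1})}(t)=(t_1\cdots t_r)^ih_i(t^{-1})$, the polynomial $\wt_\lambda(\chi;q)$ is also the coefficient of $s_\nu$ in $s_{(i^{r-1})}^\perp s_{(j^{r-1})}^\perp Q'_\mu$. Finally, $\nn(\mu)=\nn(\lambda)+\binom r2(i+j)$, which gives the second expression.
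\end{proof}

\section{A deformation of $R_{n,a,b}$ and its filtration}\label{sec:filtration}

\begin{definition}
Fix $m\ge1$ and $c,k,\ell\ge0$ with $n\coloneqq cm+k+\ell>0$. Let $A$ and $B$ be generic monic of degrees $k$ and $\ell$. Let $Z$ be monic of degree $m$ and generic subject to $Z(0)=0$. Put $X=\prod_{i=1}^n(T-x_i)$ and $\PP=\QQ[\xxx_n,Z,A,B]$. Let $N=N^c_{m,k,\ell}$ be the quotient of $\PP$ by the relations
\[
Z(x_i)A(x_i)=Z(x_i)B(x_i)=0\quad(i\in[n]),\qquad X=Z^cAB.
\]
Put $\eta_d=p_d(ZA)$ for $d\ge1$, and $\overline N=N/\langle\eta\rangle$.
\end{definition}

\begin{lemma}\label{lem:special}
We have $\overline N{}^1_{m,k,\ell}\cong R^\Theta_{k,\ell,m}$. If $b<n$ and $c=n-a-b+2\ge0$, then $\overline N{}^c_{1,a-1,b-1}\cong R_{n,a,b}$.
\end{lemma}
\begin{proof}
Passing to $\overline N$ imposes $ZA=T^{m+k}$. This eliminates $A$ and leaves the relations $h_d(Z)=0$ for $d>k$. If $c=1$ or $m=1$, then $Z^cA$ is a power of $T$. So $X=Z^cAB$ says that $e_d([n])=0$ for $d>\ell$ and that $B=\sum_{d\le\ell}(-1)^de_d([n])T^{\ell-d}$. Hence $B(x_i)=(-1)^\ell e_\ell([n]\setminus\{i\})$, which proves the first claim.

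For $m=1$ we obtain the ideal generated by $x_i^a$, $x_ie_{b-1}([n]\setminus\{i\})$, and $e_d([n])$ for $d\ge b$. It contains $e_b([n]\setminus\{i\})=e_b([n])-x_ie_{b-1}([n]\setminus\{i\})$. Conversely, its generators vanish in $R_{n,a,b}$ by \cite[Lemma~2.3]{Zhu}.
\end{proof}

Let $\I_s\subseteq\PP$ be the ideal of polynomials that vanish at all complex points with $\deg\gcd(A,B)>s$, and let $K_s$ be its image in $N$. Thus
\[
0=K_{-1}\subseteq K_0\subseteq\dots\subseteq K_{\min(k,\ell)}=N.
\]
These ideals, and their description by Gysin maps, come from Pragacz's work on degeneracy loci \cite[Section~1]{Pra}. We prove the properties that we need.

For $0\le s\le\min(k,\ell)$ we use the notation
\[
r=m+s,\qquad k'=k-s,\qquad\ell'=\ell-s,\qquad Y=\prod_{i=1}^{k'}(T-y_i),\qquad W=\prod_{i=1}^{\ell'}(T-z_i).
\]
Let $D$ and $D'$ be generic monic of degree $s$, and put $G=ZD$, $G'=ZD'$, and $S=\QQ[Z,D]$. The ring $S$ is a polynomial ring in $r-1$ variables; let $S_+$ be its ideal of elements without constant term.

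\begin{definition}
Regard $\Gamma_s=\QQ[\xxx_n,Z,D,D',y,z]$ as a $\PP$-algebra via $A=DY$ and $B=D'W$. Let $\J_s\subseteq\Gamma_s$ be the ideal of the relations
\[
G(x_i)=G'(x_i)=0,\qquad G(y_i)=0,\qquad G'(z_i)=0\quad(\text{all }i),\qquad X=Z^cAB.
\]
Put $\overline\Gamma_s=\Gamma_s/\J_s$, and let $M_s$ be the ring of $\symm_{k'}\times\symm_{\ell'}$-invariants of $\overline\Gamma_s/\langle D=D'\rangle$.
\end{definition}

The ring $M_s$ is finite over $S$ and over $\PP$. Write $A=\prod_i(T-u_i)$ and $B=\prod_i(T-w_i)$. For $f\in\Gamma_s$ define
\begin{equation}\label{eq:pi}
\pi_s(f)\coloneqq\sum f\cdot\frac{\Res(Y,B)\Res(D,W)}{\Res(Y,D)\Res(D',W)}.
\end{equation}
The sum is over all ways to substitute distinct $u$'s for $y_1,\dots,y_{k'}$ and distinct $w$'s for $z_1,\dots,z_{\ell'}$, with $D=A/Y$ and $D'=B/W$. The numerator also equals $\Res(Y,D')\Res(A,W)$. The sum is symmetric in the $u$'s and in the $w$'s, and it becomes a polynomial when multiplied by the two Vandermonde determinants. Hence $\pi_s(f)\in\PP$. The map $\pi_s$ is $\PP$-linear and $\symm_n$-equivariant, and it raises degrees by $k'\ell'$.

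\begin{lemma}\label{lem:descend}
The image of $\pi_s(\J_s)$ in $N$ is zero. Thus $\pi_s$ induces a map $\overline\Gamma_s\to N$.
\end{lemma}
\begin{proof}
The relation $X=Z^cAB$ is handled by $\PP$-linearity.

Consider $\pi_s(D(x_i)f)$ on a subspace $x_i=u_p=w_{p'}$. In each term, $u_p$ is a root of $D$ or of $Y$, so $D(x_i)=0$ or $\Res(Y,B)=0$. No denominator vanishes identically on the subspace, so $\pi_s(D(x_i)f)$ vanishes there. In the coordinates $u_p-x_i$ and $w_{p'}-x_i$, the ideal $\langle A(x_i),B(x_i)\rangle$ is a squarefree monomial ideal, so it is the vanishing ideal of the union of these subspaces. Therefore it contains $\pi_s(D(x_i)f)$, and by averaging this holds in $\PP$. Multiplying by $Z(x_i)$ gives $\pi_s(G(x_i)f)=0$ in $N$.

In $\pi_s(G(y_1)f)$, collect the terms with $y_1=u_p$. The factor $D(y_1)$ cancels against the denominator. What remains is $Z(u_p)B(u_p)$ times a sum of the form \eqref{eq:pi} for the pair $(A/(T-u_p),B)$. That sum is a polynomial, symmetric in the $w$'s and in the other $u$'s. So it equals $F(u_p)$ for some $F\in\PP[T]$ independent of $p$. In $N$ we obtain
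\[
\pi_s(G(y_1)f)=\tr_A(ZBF)=\tr_X(ZBF)-c\,\tr_Z(ZBF)-\tr_B(ZBF)=0.
\]
The remaining generators are treated in the same way, using the second form of the numerator for $G'$.
\end{proof}

Let $\sigma_s\colon\PP\to\QQ[\xxx_n,Z,D,Y,W]$ be the substitution $A=DY$, $B=DW$. Its kernel is $\I_{s-1}$. If $F\in\I_s$, then $\sigma_s(F)$ vanishes whenever some $y_i$ equals some $z_j$. Hence $\partial_sF\coloneqq\sigma_s(F)/\Res(Y,W)$ is a polynomial.

\begin{proposition}\label{prop:surj}
The map $\partial_s\colon\I_s/\I_{s-1}\to\QQ[\xxx_n,Z,D,Y,W]$ is bijective. Its inverse induces an $\symm_n$-equivariant, $\PP$-linear surjection
\[
\varphi_s\colon M_s\longrightarrow K_s/K_{s-1}
\]
of degree $k'\ell'$. Moreover, $K_s=\pi_s(\overline\Gamma_s)+K_{s-1}$ and $\langle\eta\rangle K_s=\langle\eta_1,\dots,\eta_{r-1}\rangle K_s$.
\end{proposition}
\begin{proof}
If $s+1$ of the $u$'s are roots of $B$, then $\Res(Y,B)=0$ in every term of \eqref{eq:pi}. So $\pi_s(f)\in\I_s$. At a generic point with exactly $s$ common roots, only the terms with $D=D'=\gcd(A,B)$ survive, and their weight is $\Res(Y,W)$. Therefore
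\begin{equation}\label{eq:symmetrize}
\partial_s\pi_s(f)=\sum_{g\in\symm_{k'}\times\symm_{\ell'}}g\cdot f|_{D'=D}.
\end{equation}
This proves that the injection $\partial_s$ is onto and that $\I_s=\pi_s(\Gamma_s)+\I_{s-1}$. By \eqref{eq:symmetrize}, every element of the kernel of $\QQ[\xxx_n,Z,D,Y,W]\to M_s$ has the form $\partial_s\pi_s(f)$ with $f\in\J_s$. So Lemma~\ref{lem:descend} gives $\varphi_s$.

In $\overline\Gamma_s$ we have $ZA=GY$, and hence $\tr_{ZA}(T^dG)=0$ for $d\ge0$. As $G$ is monic of degree $r$ and $G(0)=0$, induction on $d$ gives
\begin{equation}\label{eq:eta}
\langle\eta\rangle=\langle\eta_1,\dots,\eta_{r-1}\rangle\quad\text{in }\overline\Gamma_s,\text{ and hence in }M_s.
\end{equation}
The last assertion follows because $K_s=\sum_{j\le s}\pi_j(\overline\Gamma_j)$ and each $\pi_j$ is $\PP$-linear.
\end{proof}

\begin{lemma}\label{lem:fibres}
Let $E=E_{n,r}^{k',\ell'}$ and $\gamma=(c^m,2^s)$. Then $M_s/S_+M_s\cong E/\aaa E$, the $S$-module $M_s$ has rank $\dim E_\gamma$, and $M_s\otimes_S\mathrm{Frac}(S)$ is reduced. Moreover, $M_s/\langle\eta\rangle$ is finite-dimensional.
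\end{lemma}
\begin{proof}
Modulo $S_+$ we have $G=T^r$, and $X=Z^cD^2YW$ becomes $p_d(x)=p_d(y)+p_d(z)$ for all $d\ge1$. This proves the first claim.

Let $\KK$ be an algebraic closure of $\mathrm{Frac}(S)$. Over $\KK$, the polynomial $G$ has distinct roots $g_1,\dots,g_r$, numbered so that $g_1,\dots,g_m$ are the roots of $Z$. Thus $M_s\otimes_S\KK$ is the ring of functions on a finite set. Its points are the triples $(\alpha,\beta,x)$, where $\alpha$ and $\beta$ record the multiplicities of the $g_j$ in $Y$ and $W$, and $x\in\{g_1,\dots,g_r\}^n$ has content $\gamma+\alpha+\beta$. There are $\dim E_\gamma$ such triples.

Modulo $\langle\eta\rangle$ we have $ZDY=T^{m+k}$, so the elements of $S_+$ are nilpotent. This proves the last claim.
\end{proof}

The next result provides the lower bound. We detect each point $(\alpha,\beta,x)$ by a nilpotent perturbation.

\begin{proposition}\label{prop:torsion}
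The kernel of $\varphi_s$ consists of $S$-torsion elements.
\end{proposition}
\begin{proof}
Fix a point $(\alpha,\beta,x)$ as in the previous proof. Let $\mathfrak P\subseteq M_s$ and $\pp\subseteq\PP$ be the kernels of evaluation at this point. It suffices to show that $\ker\varphi_s\subseteq\mathfrak P$. At $\pp$, the polynomial $ZA=\prod_j(T-g_j)^{\alpha_j+1}$ has exactly $r$ distinct roots.

\textbf{Step 1: $(K_{s-1})_\pp=0$.} For $j<s$, the polynomial $ZA$ has at most $m+j<r$ distinct roots at every point of $\operatorname{Spec}M_j$. So $(M_j)_\pp=0$, and Proposition~\ref{prop:surj} applies.

\textbf{Step 2: $(M_s)_\pp$ is the residue field $\kappa(\pp)$.} At any prime of $M_s$ above $\pp$, the polynomial $G$ has degree $r$ and vanishes at every root of $ZA$. So it is the squarefree part of $ZA$, which is defined over $\kappa(\pp)$. This determines $D$, $Y$, and $W$ over $\kappa(\pp)$. Hence $\mathfrak P$ is the only prime above $\pp$, and it has residue field $\kappa(\pp)$. By finiteness, $(M_s)_\pp=(M_s)_{\mathfrak P}$. This ring is a field by Lemma~\ref{lem:fibres}, since $\mathfrak P\cap S=0$.

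\textbf{Step 3: $(K_s)_\pp\ne0$.} Consider the local ring
\[
\LL=\KK[\xi_{ji}:j\in[r],\ i\in[\beta_j]]/\langle\xi_{ji}^{\alpha_j+1}\rangle.
\]
Define $\Phi\colon\PP\to\LL$ as follows. Keep the values of $Z$ and $A$ at our point, and send
\[
B\longmapsto\prod_{j>m}(T-g_j)\prod_{j,i}(T-g_j-\xi_{ji}).
\]
For each $j$, replace $\beta_j$ of the coordinates of $x$ that equal $g_j$ by the elements $g_j+\xi_{ji}$. The relations of $N$ hold, so $\Phi$ factors through $N$. It sends $\PP\setminus\pp$ to units. It remains to show that $\Phi(\I_s)\ne0$.

Over a field, multiplication by $B$ modulo $A$ has rank $k-\deg\gcd(A,B)$. So the minors of size $k-s$ of this operator lie in $\I_s$. By the Chinese remainder theorem,
\[
\LL[T]/\langle A\rangle=\bigoplus_{j\le m}\LL[T]/\langle(T-g_j)^{\alpha_j}\rangle\oplus\bigoplus_{j>m}\LL[T]/\langle(T-g_j)^{\alpha_j+1}\rangle.
\]
On the $j$-th summand, use the basis of powers of $T-g_j$. Multiplication by $B$ is triangular for $j\le m$ and strictly triangular for $j>m$. In either case it has a minor of size $\alpha_j$ equal to a unit times $\prod_i\xi_{ji}^{\alpha_j}$. The product of these minors is a nonzero minor of size $|\alpha|=k-s$. The ideal of minors does not depend on the basis, so $\Phi(\I_s)\ne0$.

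By the three steps, $(\varphi_s)_\pp$ is a surjection from a simple module onto a nonzero module. It is therefore injective, which gives $\ker\varphi_s\subseteq\mathfrak P$.
\end{proof}

\section{Closed formulae for $\F_{n,a,b}$}\label{sec:closed}

We first treat the values of $c$ for which $M_s$ is free.

\begin{theorem}\label{thm:free}
Let $c\in\{1,2,3\}$. Then each $M_s$ is a free $S$-module, each $\varphi_s$ is bijective, and
\[
\grFrob(\overline N;q)=\sum_{s=0}^{\min(k,\ell)}q^{(k-s)(\ell-s)}\qbin{m+s-1}{s}\C_{n,m+s}^{k-s,\,\ell-s}.
\]
\end{theorem}
\begin{proof}
The entries of $\gamma=(c^m,2^s)$ differ by at most $1$. By Lemmas~\ref{lem:coinv}(a) and~\ref{lem:fibres}, the minimal number of generators of the graded $S$-module $M_s$ equals its rank. So $M_s$ is free, and $\varphi_s$ is bijective by Proposition~\ref{prop:torsion}. Corollary~\ref{cor:coinv} gives
\[
\grFrob(M_s;q)=\frac{\C_{n,r}^{k',\ell'}}{(q)_{m-1}(q)_s}.
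\]
The ring $M_s$ is Cohen--Macaulay of dimension $r-1$. By \eqref{eq:eta} and Lemma~\ref{lem:fibres}, the elements $\eta_1,\dots,\eta_{r-1}$ form a homogeneous system of parameters, and hence a regular sequence. Apply Lemma~\ref{lem:exact} with $L_{m+s-1}=K_s$ and $L_d=0$ for $d<m-1$; condition (ii) is part of Proposition~\ref{prop:surj}.
\end{proof}

For the rest of this section, let $m=1$ and $c\in\{0,4\}$, so that $Z=T$ and $G=TD$. Now $M_s$ may have torsion, and we need explicit generators for it. Let $s\ge1$. For $J\subseteq[k']$ and $J'\subseteq[\ell']$, define elements of $\overline\Gamma_s$ by
\begin{align*}
c=4:\quad&\tau=\prod_{i\notin I}x_i\prod_{j\in J}D(y_j)\prod_{j\in J'}D'(z_j),&&|I|\le|J|+|J'|+3,\\
c=0:\quad&\tau=\prod_{i\in I}D(x_i)\prod_{i\in I'}D'(x_i)\prod_{j\notin J}y_j\prod_{j\notin J'}z_j,&&|I|\ge|J|,\ \ |I'|\ge|J'|+1,
\end{align*}
where $I$ and $I'$ are disjoint subsets of $[n]$. Let $\widetilde\TT_s\subseteq\overline\Gamma_s$ be the ideal generated by these elements. Let $\TT_s\subseteq M_s$ be the invariant part of its image modulo $D=D'$.

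\begin{lemma}\label{lem:tau}
The element $D(0)$ annihilates $\widetilde\TT_s$, and $\langle\eta\rangle\widetilde\TT_s=\langle\eta_1,\dots,\eta_{s-1}\rangle\widetilde\TT_s$. The same statements hold for $\TT_s$.
\end{lemma}
\begin{proof}
We compute in $\overline\Gamma_s[T]$, where monic polynomials are not zero divisors. If $G(\rho)=0$, then $G/(T-\rho)$ is a polynomial with constant term $D(\rho)$, and similarly for $G'$.

Let $c=4$. The relation $X=T^2GG'YW$ gives
\[
\prod_{i\notin I}(T-x_i)\prod_{j\in J}\frac{G}{T-y_j}\prod_{j\in J'}\frac{G'}{T-z_j}
=T^2\,\frac{G^{|J|+1}G'^{\,|J'|+1}}{\prod_{i\in I}(T-x_i)}\prod_{j\notin J}(T-y_j)\prod_{j\notin J'}(T-z_j).
\]
The left side has constant term $\pm\tau$. Each $T-x_i$ divides both $G$ and $G'$. So if $|I|\le|J|+|J'|+2$, the right side is $T^2$ times a polynomial, and $\tau=0$. If $|I|=|J|+|J'|+3$, multiplying by $D=G/T$ makes the right side $T$ times a polynomial, and $D(0)\tau=0$. For $j\notin J$, the first of these statements, applied to $J\cup\{j\}$, gives $D(y_j)\tau=0$. For $j\in J$, the relation $y_jD(y_j)=0$ gives $D(y_j)\tau=D(0)\tau=0$.

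Let $c=0$. The relation $T^2X=GG'YW$ gives
\begin{multline*}
\prod_{i\in I}\frac{G}{T-x_i}\prod_{i\in I'}\frac{G'}{T-x_i}\prod_{j\notin J}(T-y_j)\prod_{j\notin J'}(T-z_j)\\
=T^2\,\frac{G^{|I|-1}}{\prod_{j\in J}(T-y_j)}\cdot\frac{G'^{\,|I'|-1}}{\prod_{j\in J'}(T-z_j)}\prod_{i\notin I\cup I'}(T-x_i).
\end{multline*}
As before, $\tau=0$ if $|I|>|J|$, and $D(0)\tau=0$ if $|I|=|J|$. For $j\in J$, the first statement, applied to $J\setminus\{j\}$, gives $y_j\tau=0$, so $D(y_j)\tau=D(0)\tau=0$. For $j\notin J$, the element $y_j$ divides $\tau$, so again $D(y_j)\tau=0$.

In both cases $\tr_{ZA}(D)=D(0)+\sum_jD(y_j)$ annihilates $\widetilde\TT_s$. Writing $D=T^s+d_1T^{s-1}+\dots+d_s$, we also have
\[
\tr_{ZA}(D)=\eta_s+d_1\eta_{s-1}+\dots+d_{s-1}\eta_1+(k+1)D(0).
\]
Hence $\eta_s+d_1\eta_{s-1}+\dots+d_{s-1}\eta_1$ annihilates $\widetilde\TT_s$ and $\TT_s$. Now use \eqref{eq:eta}.
\end{proof}

\begin{lemma}\label{lem:split}
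For $s\ge1$, the module $M_s/\TT_s$ is free over $S$, the module $\TT_s$ is free over $S/\langle D(0)\rangle$, and $\varphi_s$ is bijective.
\end{lemma}
\begin{proof}
Let $E=E_{n,r}^{k',\ell'}$. Modulo $S_+$ we have $D=D'=T^{r-1}$, so each $\tau$ becomes a monomial. For a monomial in $x,y,z$ of weight $\gamma$,
\begin{align*}
\gamma_1&=\#\{x\text{'s with exponent }0\}-\#\{y\text{'s and }z\text{'s with exponent }r-1\},\\
\gamma_r&=\#\{x\text{'s with exponent }r-1\}-\#\{y\text{'s and }z\text{'s with exponent }0\}.
\end{align*}
So the multiples of the $\tau$'s span the weight spaces with $\gamma_1\le3$ if $c=4$, and those with $\gamma_r\ge1$ if $c=0$. By Lemma~\ref{lem:coinv}(b,c), the module $M_s/\TT_s$ is generated by $\dim E_{(c,2^s)}$ elements. This is also its rank, by Lemma~\ref{lem:fibres} and because $D(0)\TT_s=0$. Hence it is free, $\TT_s$ is the torsion submodule, and
\begin{equation}\label{eq:split}
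M_s\cong\TT_s\oplus M_s/\TT_s
\end{equation}
as graded $S[\symm_n]$-modules.

Next we compare $N$ with $N^+=N^{c/2+1}_{2,k-1,\ell-1}$, to which Theorem~\ref{thm:free} applies. We mark its data with a superscript $+$ and write $Z^+=T(T-\zeta)$. The substitution $D=TD^+$ identifies $M_s/\langle D(0)\rangle$ with $M^+_{s-1}/\langle\zeta\rangle$. This ring is free over $S/\langle D(0)\rangle=\QQ[D^+]$. By \eqref{eq:split}, $\TT_s$ is a graded direct summand of it, and so is free as well.

The substitution $A=TA^+$, $B=TB^+$ defines a homomorphism $N\to N^+/\langle\zeta\rangle$. It sends $\I_j$ into $\I^+_{j-1}$, and it takes $\partial_s$ to $\partial^+_{s-1}$ when we set $D=TD^+$. Since $\zeta$ is not a zero divisor on any $M_j^+$, the images of the $K_j^+$ filter $N^+/\langle\zeta\rangle$ with successive quotients $M_j^+/\langle\zeta\rangle$. We obtain maps
\[
M_s\xrightarrow{\ \varphi_s\ }K_s/K_{s-1}\longrightarrow M^+_{s-1}/\langle\zeta\rangle=M_s/\langle D(0)\rangle
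\]
whose composite is reduction modulo $D(0)$. Together with Proposition~\ref{prop:torsion}, this gives $\ker\varphi_s\subseteq\TT_s\cap D(0)M_s$. The intersection is zero by \eqref{eq:split}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $m=1$, $k=a-1$, $\ell=b-1$, and $c=n-a-b+2\in\{0,\dots,4\}$. Then $\overline N=R_{n,a,b}$ by Lemma~\ref{lem:special}. For $c\in\{1,2,3\}$, apply Theorem~\ref{thm:free}.

Let $c\in\{0,4\}$. We have $M_0=S=\QQ$ for $s=0$, so $\varphi_0$ is bijective by Proposition~\ref{prop:torsion}. Set $\TT_0=0$, and for $0\le d\le\min(k,\ell)$ put
\[
L_d=K_d+\pi_{d+1}(\widetilde\TT_{d+1}).
\]
Here the second summand, like $\TT_{d+1}$, is taken to be zero when $d=\min(k,\ell)$. By \eqref{eq:symmetrize} and Lemma~\ref{lem:split}, we have, up to degree shifts,
\[
K_d/L_{d-1}\cong M_d/\TT_d,\qquad L_d/K_d\cong\TT_{d+1}.
\]
Each of these modules is zero or Cohen--Macaulay of dimension $d$. By \eqref{eq:eta} and Lemmas~\ref{lem:fibres} and~\ref{lem:tau}, each is finite-dimensional modulo $\eta_1,\dots,\eta_d$. So this sequence is regular on both, and hence on their extension $L_d/L_{d-1}$. Condition (ii) of Lemma~\ref{lem:exact} follows from Proposition~\ref{prop:surj} and Lemma~\ref{lem:tau}. That lemma gives
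\[
\F_{n,a,b}=\sum_sq^{(k-s)(\ell-s)}\Bigl((q)_s\,\grFrob(M_s/\TT_s;q)+(q)_{s-1}\,\grFrob(\TT_s;q)\Bigr),
\]
where the last term is absent for $s=0$. By \eqref{eq:split} and Lemma~\ref{lem:split}, the expression in parentheses is $\grFrob(M_s/S_+M_s;q)$. By Lemma~\ref{lem:fibres} and Corollary~\ref{cor:coinv}, it equals $\C_{n,s+1}^{k-s,\,\ell-s}$.
\end{proof}

\section{The range $a+b\le n-3$}\label{sec:outside}

Keep $m=1$, $k=a-1$, and $\ell=b-1$, and allow any $c=n-a-b+2\ge0$. Let $\overline K_j$ be the image of $K_j$ in $R_{n,a,b}$. For $s=\min(k,\ell)$ we have $\Res(Y,W)=1$, so the ring map $N/K_{s-1}\to M_s$ is inverse to $\varphi_s$. Thus
\begin{equation}\label{eq:top}
R_{n,a,b}/\overline K_{s-1}\cong M_s/\langle\eta\rangle\qquad(s=\min(a,b)-1).
\end{equation}
If $a\le b$, then $k'=0$ and $\langle\eta\rangle=S_+M_s$, so this quotient has characteristic $\C_{n,a}^{0,\,b-a}$. Also, $S[T]/\langle G\rangle$ is free of rank $r$. By Schur--Weyl duality and Proposition~\ref{prop:surj}, every Specht module in $\overline K_j$ therefore has at most $j+1$ rows.

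\begin{proof}[Proof of Theorem~\ref{thm:outside}(a)]
Let $\nu=(n-6,3,3)$. Only the term $r=3$ of \eqref{eq:main} involves $s_\nu$. By Corollary~\ref{cor:coinv}, its contribution at $q=1$ is the sum of the Kostka numbers $K_{\nu,\lambda+\alpha}$ over $\alpha\in\ZZ_{\ge0}^3$ with $|\alpha|=a-3$, where $\lambda=\bal_3(d+6)$. All entries of $\lambda$ are at least $3$, so each of these numbers is $1$. The predicted multiplicity is thus $\binom{a-1}2$. By \eqref{eq:top}, this is the multiplicity of $S^\nu$ in $R_{n,3,a}$.

For $R_{n,a,3}$, the multiplicity is that of $S^\nu$ in $M_2/\langle\eta\rangle$. In this ring $DY=T^{a-1}$ and $p_j(x)=p_j(D)$ for $j\ge1$. So it is a quotient of
\[
\mathcal G[\xxx_n]/\langle G(x_i),\ p_j(x)-p_j(D)\rangle,
\qquad\mathcal G\coloneqq\QQ[D]/\langle h_j(D):j>a-3\rangle.
\]
The ring $\mathcal G$ is the cohomology ring of a Grassmannian. It has a basis of $\binom{a-1}2$ Schur polynomials $s_\kappa(D)$, with $\kappa\subseteq(a-3,a-3)$.

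Put $\VV=\mathcal G[T]/\langle G\rangle$. The multiplicity space of $S^\nu$ in $\mathcal G[\xxx_n]/\langle G(x_i)\rangle=\VV^{\otimes n}$ is $\Sym^{n-9}\VV\otimes(\bigwedge^3\VV)^{\otimes3}$. Identify it with the symmetric polynomials in variables $v_1,\dots,v_{n-9}$ subject to $G(v_i)=0$. Then $p_j(x)$ acts as $p_j(v)+3p_j(D)$. After we impose $p_j(v)=-2p_j(D)$, the space is a cyclic $\mathcal G$-module. Since $e_{n-8}(v)=0$, it is annihilated by
\[
h_{n-8}(D^2)=\sum_{\kappa\vdash n-8}s_\kappa(1,1)\,s_\kappa(D).
\]
This element of $\mathcal G$ is nonzero, because $n-8=a+d-5\le2(a-3)$. Hence the multiplicity of $S^\nu$ in $R_{n,a,3}$ is less than $\binom{a-1}2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:outside}(b)]
The ideal $\overline K_0$ is a quotient of $M_0=\QQ$, spanned by $\Res(A,B)=\pm e_{b-1}([n])^{a-1}$. The defining ideal of $R_{n,a,b}$ lies in the monomial ideal generated by the $x_i^a$ and the squarefree monomials of degree $b$. That monomial ideal does not contain $(x_1\cdots x_{b-1})^{a-1}$, so $\overline K_0\ne0$. This gives the term $r=1$ of \eqref{eq:main}, and settles the case $\min(a,b)=1$. The case $a=2\le b$ now follows from \eqref{eq:top}.

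If $b=2\le a$, then
\[
R_{n,a,2}/\overline K_0=\QQ[\xxx_n,g]/\langle x_i(x_i-g),\ p_1(x)-g,\ g^{a-1}\rangle.
\]
The multiplicity space of $S^{(\nu_1,\nu_2)}$ in $\QQ[\xxx_n,g]/\langle x_i(x_i-g)\rangle$ is $\QQ[g,p_1]/\langle\prod_{j=\nu_2}^{\nu_1}(p_1-jg)\rangle$, generated in degree $\nu_2$. Imposing $p_1=g$ and $g^{a-1}=0$ leaves $\QQ[g]/\langle g^e\rangle$ with $e=\min(a-1,\nu_1-\nu_2+1)$. This is also correct when $\nu_2\le1$, since then $\nu_1-\nu_2+1\ge n-1\ge a-1$. Imposing instead $g=0$ and $p_1^{a-1}=0$ gives the same Hilbert series. The latter quotient is the multiplicity space in $E/\aaa E$ for $E=E_{n,2}^{a-2,0}$, so Corollary~\ref{cor:coinv} finishes the proof.
\end{proof}

\section{Connection with the Theta conjecture}\label{sec:theta}

By Lemma~\ref{lem:special} and Theorem~\ref{thm:free} with $c=1$, the first and third expressions in Theorem~\ref{thm:theta} agree. It remains to compute the second. Let $\mathsf P(v)$ be multiplication by $H[v\xxx/(1-q)]$. The definition of $\HH_j$ gives
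\begin{equation}\label{eq:conj}
\mathsf P(v)^{-1}\HH_j\mathsf P(v)=\HH_j-v\HH_{j+1}.
\end{equation}
Let $\Exp(z)=\sum_{d\ge0}z^d/(q)_d$. We use the identity $\Exp(q^dz)=(z;q)_d\Exp(z)$ and Sch\"utzenberger's form of the $q$-binomial theorem:
\begin{equation}\label{eq:schutz}
\Exp(\mathsf x+\mathsf y)=\Exp(\mathsf x)\Exp(\mathsf y)\qquad\text{if }\mathsf y\mathsf x=q\mathsf x\mathsf y.
\end{equation}
The next lemma is a version at $t=0$ of the five-term relation \cite{GM}, which Romero \cite{Rom} applied to Theta operators.

\begin{lemma}\label{lem:five}
On symmetric functions without constant term,
\[
\sum_{k\ge0}v^k\,\omega\,(\Theta_{e_k}|_{t=0})\,\omega=\mathsf P(v)\Exp(-v\HH_1).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:jing}, \eqref{eq:conj}, and \eqref{eq:schutz}, we have an identity of power series in $v$ and $w$:
\[
\Exp(w\HH_0)\,\mathsf P(v)\,\Exp(w\HH_0)^{-1}=\mathsf P(v)\Exp(-wv\HH_1).
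\]
Take the coefficient of $v^k$, and then the matrix entry from $\omega\widetilde H_\mu|_{t=0}$ to $\omega\widetilde H_\nu|_{t=0}$, where $\mu$ and $\nu$ are nonempty. By \eqref{eq:eigen}, the left side is the corresponding entry of $h_k[\xxx/(1-q)]$ times $(wq;q)_{\nu_1-1}/(wq;q)_{\mu_1-1}$. The right side is a polynomial in $w$. Set $w=1$ and compare with Subsection~\ref{subsec:theta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:theta}]
Let $\Xi=\mathsf P(u)\Exp(-u\HH_1)\mathsf P(v)\Exp(-v\HH_1)$. By Lemma~\ref{lem:five} and \eqref{eq:eigen}, the function $\omega((\Theta_{e_k}\Theta_{e_\ell}\nabla e_m)|_{t=0})$ is the coefficient of $u^kv^\ell$ in $\Xi\HH_1^m1$. The last identity in \eqref{eq:jing} gives $\Xi1=1$. By \eqref{eq:conj} and \eqref{eq:schutz},
\[
\Xi=\mathsf P(u)\mathsf P(v)\,\Exp(uv\HH_2)\Exp(-u\HH_1)\Exp(-v\HH_1).
\]
Since $\HH_1\HH_2=q\HH_2\HH_1$, we have
\[
\Exp(uv\HH_2)\HH_1^m=(uv\HH_2;q)_m^{-1}\,\HH_1^m\Exp(uv\HH_2).
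\]
By \eqref{eq:conj}, conjugation by $\mathsf P(u)\mathsf P(v)$ sends $\HH_j$ to $\widehat\HH_j\coloneqq\sum_{p,p'\ge0}u^pv^{p'}\HH_{j+p+p'}$. Hence
\[
\Xi\HH_1^m1=(uv\widehat\HH_2;q)_m^{-1}\,\widehat\HH_1^m\,\Xi1=\sum_{s\ge0}\qbin{m+s-1}{s}(uv)^s\,\widehat\HH_2^s\widehat\HH_1^m1.
\]
Extracting coefficients yields
\begin{equation}\label{eq:theta-HL}
\omega\bigl((\Theta_{e_k}\Theta_{e_\ell}\nabla e_m)|_{t=0}\bigr)
=\sum_{s=0}^{\min(k,\ell)}\qbin{m+s-1}{s}\sum_{\substack{\alpha,\beta\in\ZZ_{\ge0}^{m+s}\\|\alpha|=k-s,\ |\beta|=\ell-s}}Q'_{(2^s,1^m)+\alpha+\beta}(q).
\end{equation}

By Corollary~\ref{cor:coinv}, the $s$-th summand in Theorem~\ref{thm:theta} is obtained from the $s$-th summand of \eqref{eq:theta-HL} by replacing $q$ with $q^{-1}$ and multiplying by $q^e$, where
\[
e=k'\ell'+s(m-1)+(r-1)(k'+\ell')+\binom r2+\binom s2=(k+m-1)(\ell+m-1)-\binom{m-1}2.
\]
This exponent is independent of $s$. Since $\grFrob(R^\Theta_{k,\ell,m};q)$ is a polynomial in $q$ with nonzero constant term, $e$ is the $q$-degree of \eqref{eq:theta-HL}. So the operation is $\rev_q$.
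\end{proof}

\section{Future directions}\label{sec:future}

For $a+b\le n-3$, Proposition~\ref{prop:surj} still bounds $R_{n,a,b}$ from above by the algebras $M_s/\langle\eta\rangle$. Theorem~\ref{thm:outside} shows that these need not have characteristic $\C_{n,s+1}^{k',\ell'}$.

\begin{problem}
Determine $\F_{n,a,b}$ for $a+b\le n-3$ and $a,b\ge3$. In particular, is $R_{n,a,b}$ always filtered with successive quotients $M_s/\langle\eta\rangle$?
\end{problem}

The proof of Theorem~\ref{thm:outside}(a) suggests starting with the Hilbert series of
\[
\QQ[D]/\langle h_i(D),\ h_j(D^p):i>i_0,\ j>j_0\rangle,
\]
where $D$ is a generic monic polynomial and $p\ge2$.

\end{document}
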